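\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{\mathrm{\acute{e}t}}
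\newcommand{\DM}{\mathrm{DM}^{\et}}
\newcommand{\DMgm}{\mathrm{DM}^{\et}_{\mathrm{gm}}}
\newcommand{\DA}{\mathrm{DA}^{\mathrm{Nis}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}

\title{A short proof that constructible étale motives are geometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruimy and Tubach proved that, with ind-regular coefficients and over qcqs schemes of finite dimension, the constructible étale motives are exactly those of geometric origin, so that the latter satisfy étale hyperdescent. We give a short proof of this theorem in the same generality. Modulo geometric motives, a dualisable motive is killed by a positive integer, while every prime acts invertibly on it. The argument needs no continuity theorem for étale motives, no Noetherian approximation and no permutation resolutions.
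\end{abstract}

\tableofcontents

\subsection{Introduction.}

Fix a commutative ring $\Lambda$ and a scheme\footnote{All schemes are quasi-compact and quasi-separated (qcqs), so smooth and étale morphisms are of finite presentation.} $X$. Let $\DM(X,\Lambda)$ be the stable $\infty$-category of étale motives without transfers \cite{Ayo14,AGV22}. It is obtained from étale hypersheaves of complexes of $\Lambda$-modules on smooth $X$-schemes by contracting $\mathbb{A}^1$ and inverting the Tate twist. We write $\Lambda_X$ for its unit, $\Lambda(Y)=f_\sharp\Lambda_Y$ for the motive of a smooth morphism $f\colon Y\to X$, and $M/p$ for the cone of multiplication by $p$ on an object $M$.

There are two natural finiteness conditions on a motive:

\begin{defi*}
An object $M$ of $\DM(X,\Lambda)$ is \emph{geometric} if it lies in $\DMgm(X,\Lambda)$, the smallest thick subcategory containing $\Lambda(Y)(n)$ for all smooth $Y\to X$ and all $n\in\Z$. It is \emph{constructible} if every affine open of $X$ has a finite stratification by constructible locally closed subschemes on which $M$ is dualisable.
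\end{defi*}

Call $\Lambda$ \emph{ind-regular} if it can be written as a filtered colimit of regular Noetherian rings. The purpose of this note is to give a simpler proof of the following theorem of Ruimy and Tubach \cite{RT24}.

\begin{mainthm}[Theorem~\ref{main} and Corollary~\ref{hyper}]
Suppose that $\Lambda$ is ind-regular.
\begin{enumerate}
\item Over a qcqs scheme of finite dimension, the geometric motives and the constructible motives are the same.
\item On qcqs schemes of finite dimension, $X\mapsto\DMgm(X,\Lambda)$ satisfies étale hyperdescent.
\end{enumerate}
\end{mainthm}

The problem comes from the work of Cisinski and Déglise, who showed that over a Noetherian scheme of finite dimension the constructible motives are the étale-locally geometric ones \cite[Theorem 6.3.26]{CD16}. The solution in \cite{RT24} is a reduction to the case of a field. It first establishes continuity in the scheme for constructible sheaves, for geometric motives and for constructible motives, and then continuity in the coefficients for constructible motives. Over a field it appeals to the theory of Artin motives, and through it to the theorem of Rouquier and Balmer--Gallauer on permutation modules \cite{BG23}.

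We bypass all these steps by proving two facts directly over $X$:

\begin{thm*}[Propositions~\ref{rational} and~\ref{modp}]
Let $M$ be a dualisable object of $\DM(X,\Lambda)$.
\begin{enumerate}
\item[(a)] If $X$ has finite dimension, then $n\cdot\id_M$ factors through a geometric motive for some $n\geqslant1$.
\item[(b)] If $\Lambda$ is ind-regular, then $M/p$ is geometric for every prime $p$.
\end{enumerate}
\end{thm*}

In the Verdier quotient by geometric motives, $n\cdot\id_M$ is then both zero and invertible, so $M$ is geometric. Statement (a) comes from compactness in the Nisnevich topology and a transfer argument. For (b), rigidity replaces $M/p$ with local systems killed by $p$. Such a local system is unipotent along a Sylow $p$-subgroup, so only constant sheaves remain to be treated.

\begin{rem*}
The techniques are not new. Separating a rational part from a torsion part controlled by rigidity is the method of \cite{CD16} and \cite{RT24}, and (a) is a variant of \cite[Lemma 0.3.9]{RT24}. The use of transfers to compare rational étale and Nisnevich cohomology is classical. The Sylow argument is the \emph{méthode de la trace} of \cite[Exposé IX, \S5]{SGA4}, and reductions to Sylow subgroups and to $p$-torsion complexes also occur in \cite{BG23}. What we add is that they can be run over an arbitrary base, once geometricity is known to be testable on strata.

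As in \cite{RT24}, we take as given the basic formalism of étale motives, Bachmann's rigidity theorem and a dimension bound of Clausen and Mathew. For the implication from geometric to constructible, \cite{RT24} quotes \cite[Theorem 6.3.26]{CD16}; we deduce it from duality over fields. External results are stated where they are first used.
\end{rem*}

\subsection{Stratifications and descent.}

We use two parts of the formalism of étale motives (see \cite{Ayo14,AGV22}). First, $\DM(-,\Lambda)$ is an étale hypersheaf of symmetric monoidal $\infty$-categories. In particular, dualisability is an étale-local property \cite[Proposition 4.6.1.11]{HA}. Second, a closed immersion $i$ with quasi-compact open complement $j$ gives a localisation triangle
$$j_\sharp j^*M\to M\to i_*i^*M.$$
Pullbacks, and the functors $f_\sharp$ for $f$ smooth, preserve geometric motives because they preserve the generators. The ring $\Lambda$ is arbitrary in this section and the next.

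\begin{defi}
A \emph{piece} of $X$ is a constructible locally closed subscheme, that is, a subscheme whose underlying set is a difference of two quasi-compact opens. The \emph{atoms} of a family $V_1,\dots,V_m$ of quasi-compact opens are the reduced pieces
$$\bigcap_{k\in S}V_k\setminus\bigcup_{k\notin S}V_k,\qquad S\subseteq\{1,\dots,m\}.$$
\end{defi}

\begin{rem}\label{atoms}
The atoms of a family form a stratification of $X$, and every finite cover by pieces is refined by the atoms of some family. A piece of a piece is a piece. Hence $M$ is constructible if and only if $X$ is covered by finitely many pieces on which $M$ is dualisable. It follows that constructibility can be tested on a finite cover by pieces, and that constructible motives form a thick subcategory stable under twists.
\end{rem}

Geometricity can be tested in the same way:

\begin{lem}\label{glue}
If $X$ is covered by finitely many pieces on which a motive $M$ is geometric, then $M$ is geometric.
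\end{lem}
\begin{proof}
Let $i\colon Z\to X$ be a closed immersion with quasi-compact complement $U$. We claim that $i_*$ preserves geometric motives. Call a smooth $Z$-scheme liftable if it is of the form $Y_Z$ with $Y$ smooth over $X$. Every smooth $Z$-scheme is covered by finitely many liftable opens \cite[Proposition 18.1.1]{EGA}, and quasi-compact opens of liftable schemes are liftable. By Mayer--Vietoris, the motives $\Lambda(Y_Z)(n)$ therefore generate $\DMgm(Z,\Lambda)$. By localisation, $i_*\Lambda(Y_Z)(n)$ is the cone of $\Lambda(Y_U)(n)\to\Lambda(Y)(n)$, which proves the claim.

The localisation triangle now shows that $M$ is geometric as soon as $M|_U$ and $M|_Z$ are. The case $U=\varnothing$ allows us to pass to reduced subschemes. By induction on $m$, a motive that is geometric on the atoms of $V_1,\dots,V_m$ is geometric, and we conclude by Remark~\ref{atoms}.
\end{proof}

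\begin{lem}[{\cite[Tag 03S0]{Stacks}}]\label{finite}
An étale morphism $Y\to X$ becomes finite over each member of some finite partition of $X$ into pieces.
\end{lem}

The next statement also appears in \cite[Lemma 0.2.5]{RT24}, after \cite[Lemma 4.5]{HRS23}. Here is a proof without torsors or equivariant stratifications.

\begin{lem}\label{etlocal}
Let $f\colon Y\to X$ be étale and surjective. If $f^*M$ is constructible, so is $M$.
\end{lem}
\begin{proof}
Choose quasi-compact opens $V_1,\dots,V_m$ of $Y$ such that $f^*M$ is dualisable on their atoms. This condition is preserved by base change. Apply Lemma~\ref{finite} to $Y$ and to each $V_k$. After passing to pieces of $X$, we may assume that $X$ is reduced and that $Y$ and the $V_k$ are finite over $X$. Then $Y$ is reduced and each $V_k$ is open and closed in $Y$, so the scheme $Y$ is the disjoint union of the atoms. Thus $f^*M$ is dualisable, and so is $M$.
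\end{proof}

\subsection{Two consequences of Nisnevich compactness.}

Let $\DA(X,\Lambda)$ be the $\infty$-category of $\Lambda$-modules in the motivic stable homotopy category $\mathrm{SH}(X)$. Then $\DM(X,\Lambda)$ is the full subcategory of those objects $N$ for which all the presheaves of complexes
$$Y\mapsto\Map(\Lambda(Y)(n),N),\qquad n\in\Z,$$
are étale hypersheaves. The inclusion has a left adjoint $L$, which is symmetric monoidal, commutes with pullbacks and sends $\Lambda(Y)(n)$ to $\Lambda(Y)(n)$. The following facts are proved for $\mathrm{SH}$ in the references, and pass formally to $\Lambda$-modules.

\begin{thm}\label{nis}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Proposition C.12]{Hoy14})} The $\Lambda(Y)(n)$ are compact generators of $\DA(X,\Lambda)$. If $X=\lim X_i$ is a cofiltered limit with affine transition maps, the $\infty$-category of compact objects of $\DA(X,\Lambda)$ is the colimit of those of the $\DA(X_i,\Lambda)$.
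\item \textup{(Riou, Elmanto--Khan \cite[Theorem 3.2.1]{EK20})} If $Y$ is smooth over a field $k$ of characteristic exponent $e$, its motive is dualisable in $\DA(k,\Lambda[1/e])$.
\end{enumerate}
\end{thm}

We also need a standard consequence of the Artin--Schreier sequence.

\begin{lem}[{\cite[Theorem A.1]{BH21}}]\label{AS}
If $X$ is an $\F_p$-scheme, then $p$ acts invertibly on every object of $\DM(X,\Lambda)$.
\end{lem}

One half of the comparison follows by the usual spreading out from residue fields.

\begin{prop}\label{gmcons}
Every geometric motive is constructible.
\end{prop}
\begin{proof}
By Remark~\ref{atoms} it is enough to treat $\Lambda(Y)$, with $Y$ smooth over an affine scheme $X=\Spec(A)$. Let $x\in X$ correspond to the prime $\mathfrak{p}$, and let $e$ be the characteristic exponent of $k(x)$. Then $\Spec(k(x))$ is the cofiltered limit of the pieces $Z=\Spec((A/I)[1/s])$, where $s\notin\mathfrak{p}$ and $I\subseteq\mathfrak{p}$ is a finitely generated ideal. If $e>1$, we only use ideals containing $e$.

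The motive of $Y_x$ has a dual in $\DA(k(x),\Lambda[1/e])$ by Theorem~\ref{nis}(2), and this dual is compact because the unit is. By Theorem~\ref{nis}(1), the dual, the evaluation and coevaluation maps and the two triangle identities descend to some $Z$. Applying $L$, we find that the motive of $Y_Z$ is dualisable in $\DM(Z,\Lambda[1/e])$, which equals $\DM(Z,\Lambda)$ by Lemma~\ref{AS}.

Thus every point lies in a piece on which $\Lambda(Y)$ is dualisable. Finitely many of these pieces cover $X$, because the constructible topology is compact.
\end{proof}

We turn to statement (a) of the introduction. The dimension hypothesis enters only through the following result.

\begin{thm}[Clausen--Mathew {\cite[Theorem 3.18]{CM21}}]\label{CM}
The small Nisnevich $\infty$-topos of a qcqs scheme of Krull dimension $\leqslant d$ has homotopy dimension $\leqslant d$. In particular, on such a scheme, a Nisnevich sheaf of complexes whose cohomology sheaves vanish is zero.
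\end{thm}

Let $\D(X_\et,\Lambda)$ be the unbounded derived $\infty$-category of the small étale site, whose objects we view as hypersheaves. For $u\colon U\to X$ étale, put $\Lambda[U]=u_\sharp\Lambda_U$. Recall the trace: if $g$ is finite étale of constant degree $d$, then $g_*=g_\sharp$, and for every sheaf $F$ the composite $F\to g_*g^*F=g_\sharp g^*F\to F$ is multiplication by $d$.

\begin{lem}\label{transfer}
Assume that $X$ has finite dimension, and let $(K_i)$ be a filtered diagram in $\D(X_\et,\Lambda)$. Then the presheaf $U\mapsto\colim_iK_i(U)\otimes\Q$ on étale $X$-schemes is a hypersheaf.
\end{lem}
\begin{proof}
Let $K$ be its hypersheafification. The formula
$$C(A)=\cone\bigl(\colim_i\Map(A,K_i)\otimes\Q\to\Map(A,K)\bigr)$$
defines an exact contravariant functor from $\D(X_\et,\Lambda)$ to complexes of $\Q$-vector spaces. Write $C(U)$ for $C(\Lambda[U])$; we must show that this presheaf vanishes. It is a Nisnevich sheaf, because Nisnevich descent is equivalent to excision, which is preserved by filtered colimits and cones. By Theorem~\ref{CM}, it is enough to show that each class $c\in\HH^n(C(U))$ vanishes Nisnevich-locally.

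Hypersheafification does not change étale cohomology sheaves, so $c$ vanishes on an étale cover of $U$. Every étale cover of a henselian local scheme is refined by a finite étale cover. Hence each point of $U$ has a Nisnevich neighbourhood $U'$ with a finite étale $V\to U'$ of constant degree $d\geqslant1$ such that $c|_V=0$. The trace gives maps $\Lambda[U']\to\Lambda[V]\to\Lambda[U']$ with composite $d$. Therefore $d\cdot c|_{U'}=0$, and so $c|_{U'}=0$.
\end{proof}

\begin{prop}\label{rational}
Assume that $X$ has finite dimension, and let $M$ be dualisable in $\DM(X,\Lambda)$. Then $n\cdot\id_M$ factors through a geometric motive for some $n\geqslant1$.
\end{prop}
\begin{proof}
We first show that $\Hom(\Lambda_X,-)\otimes\Q$ commutes with filtered colimits in $\DM(X,\Lambda)$. Let $(N_i)$ be a filtered diagram of étale motives and let $N$ be its colimit in $\DA(X,\Lambda)$, so that $LN$ is its colimit in $\DM(X,\Lambda)$. Consider the map
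$$N\otimes\Q\to(LN)\otimes\Q,$$
where both rationalisations are formed in $\DA(X,\Lambda)$. In that category, filtered colimits and rationalisation commute with $\Map(\Lambda(Y)(n),-)$, by compactness. A smooth $X$-scheme $Y$ has finite dimension, since its fibres have bounded dimension. So Lemma~\ref{transfer} applies on each $Y$, to the diagram $(N_i)$ and to the constant diagram $LN$, and shows that both sides lie in $\DM(X,\Lambda)$. As $L$ inverts the map, it is an equivalence. Applying $\Hom(\Lambda_X,-)$ gives the required isomorphism
$$\colim_i\Hom(\Lambda_X,N_i)\otimes\Q\simeq\Hom(\Lambda_X,LN)\otimes\Q.$$

It follows that $\Hom(M,-)\otimes\Q=\Hom(\Lambda_X,M^\vee\otimes-)\otimes\Q$ also commutes with filtered colimits in $\DM(X,\Lambda)$. Write $M$ as a filtered colimit of compact objects of $\DA(X,\Lambda)$ and apply $L$. This gives $M=\colim_iP_i$ in $\DM(X,\Lambda)$, with each $P_i$ geometric. The element $\id_M\otimes1$ comes from $\Hom(M,P_i)\otimes\Q$ for some $i$, so a positive multiple of $\id_M$ factors through $P_i$.
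\end{proof}

\subsection{From constructible to geometric motives.}

\begin{thm}\label{main}
If $\Lambda$ is ind-regular and $X$ has finite dimension, an object of $\DM(X,\Lambda)$ is geometric if and only if it is constructible.
\end{thm}

What is still missing is the reduction modulo a prime $p$. We say that an object $N$ is \emph{killed by $p$} if $p\cdot\id_N=0$; in that case $N/p\simeq N\oplus N[1]$. Any object of the form $M/p=M\otimes_\Z\Z/p\Z$ is killed by $p$.

The inclusion of the small étale site into the smooth site induces a symmetric monoidal functor
$$\rho_!\colon\D(X_\et,\Lambda)\to\DM(X,\Lambda)$$
with a right adjoint $\rho^!$. The functor $\rho_!$ commutes with pullbacks, with $g_\sharp$ for $g$ étale, and with extension of scalars.

\begin{thm}[Bachmann {\cite[Theorem 3.1]{BH21}}]\label{rigidity}
If $p$ is invertible on $X$, then $\rho_!$ induces an equivalence between the $p$-completions of these categories. In other words, $p$ acts invertibly on the cones of the unit $\id\to\rho^!\rho_!$ and of the counit $\rho_!\rho^!\to\id$.
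\end{thm}

The reference treats sheaves of spectra; the version above is obtained by passing to $\Lambda$-modules.

\begin{lem}\label{lift}
Assume that $p$ is invertible on $X$. A dualisable motive $N$ killed by $p$ is of the form $\rho_!K$, with $K$ dualisable in $\D(X_\et,\Lambda)$.
\end{lem}
\begin{proof}
The objects $K=\rho^!N$ and $K'=\rho^!(N^\vee)$ are killed by $p$. On the cone of $\rho_!K\to N$, the prime $p$ acts nilpotently, and also invertibly by Theorem~\ref{rigidity}. Hence $\rho_!K\simeq N$, and likewise $\rho_!K'\simeq N^\vee$. For the same reason, the map
$$\Map(A,B)\to\Map(A,\rho^!\rho_!B)=\Map(\rho_!A,\rho_!B)$$
is an equivalence whenever $A$ or $B$ is killed by $p$. So the evaluation and coevaluation of $N$ lift to maps $K'\otimes K\to\Lambda_X$ and $\Lambda_X\to K\otimes K'$, and these satisfy the triangle identities.
\end{proof}

A dualisable object $K$ of $\D(X_\et,\Lambda)$ is perfect \cite[Tag 0FPV]{Stacks}: it is étale-locally the constant sheaf attached to a perfect complex of $\Lambda$-modules. This gives the following standard fact (compare \cite[\S5]{HRS23}), which is needed only to go from regular to ind-regular rings.

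\begin{lem}\label{coeff}
Let $\Lambda=\colim_i\Lambda_i$ be a filtered colimit of commutative rings. Every dualisable $K$ in $\D(X_\et,\Lambda)$ is of the form $K_i\otimes_{\Lambda_i}\Lambda$, for some $i$ and some dualisable $K_i$ in $\D(X_\et,\Lambda_i)$.
\end{lem}
\begin{proof}
As $X$ is quasi-compact, the local values of $K$ have Tor-amplitude in a fixed interval $[a,b]$. For a ring $R$, let $S(R)$ be the $\infty$-groupoid of perfect complexes of $R$-modules with Tor-amplitude in $[a,b]$. It is $(b-a+1)$-truncated. Moreover $S(\Lambda)=\colim_iS(\Lambda_i)$, since such complexes are given by finitely many matrices and their mapping complexes commute with extension of scalars.

The constant sheaf of spaces $S(R)_X$ maps to the sheaf of $\infty$-groupoids of those complexes that are locally constant with values in $S(R)$. This map is locally essentially surjective by definition. It is fully faithful because, for $P$ and $Q$ perfect, $\underline{\Hom}(P_X,Q_X)$ is the constant sheaf with value $P^\vee\otimes_RQ$. So it is an equivalence, and $K$ is a global section of $S(\Lambda)_X=\colim_iS(\Lambda_i)_X$. On a qcqs scheme, global sections commute with filtered colimits of uniformly truncated étale sheaves \cite[Proposition A.2.3.1]{SAG}. Hence $K$ comes from a global section of some $S(\Lambda_i)_X$.
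\end{proof}

For $\Lambda$ Noetherian, a \emph{local system} is a locally constant étale sheaf of finitely generated $\Lambda$-modules. A map of local systems is étale-locally induced by a map of modules, so its kernel, image and cokernel are local systems. The next lemma takes the place of permutation resolutions.

\begin{lem}\label{sylow}
Assume that $\Lambda$ is regular. If $F$ is a local system on $X$ killed by $p$, then $\rho_!F$ is geometric.
\end{lem}
\begin{proof}
By Lemma~\ref{glue} we are free to pass to a finite cover by pieces. The isomorphism class of the stalk of $F$ is locally constant on $X$. Using Lemma~\ref{finite}, we may therefore assume that $F$ becomes constant, with value $V$, on a finite étale cover of constant degree $d\geqslant1$. It is then also constant on the associated $\mathfrak{S}_d$-torsor $Y\to X$.

Let $H$ be a Sylow $p$-subgroup of $\mathfrak{S}_d$. The degree of $g\colon Y/H\to X$ is prime to $p$, so the trace exhibits $F$ as a direct summand of $g_\sharp g^*F$. Since $g_\sharp$ commutes with $\rho_!$ and preserves geometric motives, we may replace $X$ with $Y/H$.

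Now $f\colon Y\to X$ is an $H$-torsor, and there is an embedding
$$F\hookrightarrow f_*f^*F\simeq V\otimes_{\F_p}f_*\F_p.$$
The sheaf $f_*\F_p$ is attached to the regular representation of the $p$-group $H$ over $\F_p$, which is an iterated extension of trivial representations. So the right-hand side has a finite filtration by local systems with all graded quotients equal to the constant sheaf $V_X$. The graded quotients of the induced filtration on $F$ are local systems contained in $V_X$.

The stalk of a local system contained in $V_X$, as a submodule of $V$, is a locally constant function on $X$. After splitting $X$ into finitely many open and closed subschemes, $F$ is thus an iterated extension of constant sheaves $W_X$, with each $W$ a finitely generated $\Lambda$-module. As $\Lambda$ is regular, $W$ is a perfect complex. Hence $\rho_!W_X$ lies in the thick subcategory generated by $\Lambda_X$.
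\end{proof}

\begin{prop}\label{modp}
Assume that $\Lambda$ is ind-regular, and let $M$ be dualisable in $\DM(X,\Lambda)$. Then $M/p$ is geometric for every prime $p$.
\end{prop}
\begin{proof}
The motive $M/p$ vanishes on the closed subscheme $p=0$ by Lemma~\ref{AS}. By Lemma~\ref{glue} we may thus assume that $p$ is invertible on $X$. Lemma~\ref{lift} gives $M/p\simeq\rho_!K$ with $K$ dualisable. Since $M/p$ is a direct summand of $(M/p)/p\simeq\rho_!(K/p)$, it suffices to prove that $\rho_!(K/p)$ is geometric for every dualisable $K$.

Extension of scalars commutes with $\rho_!$ and preserves geometric motives, so Lemma~\ref{coeff} reduces this last assertion to the case where $\Lambda$ is regular. Then $K/p$ is bounded, and its cohomology sheaves are local systems killed by $p$. It is an iterated extension of shifts of these sheaves, and Lemma~\ref{sylow} applies to each of them.
\end{proof}

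\begin{proof}[Proof of Theorem~\ref{main}]
Geometric motives are constructible by Proposition~\ref{gmcons}. Conversely, let $M$ be constructible. Pieces of $X$ have finite dimension, so by Remark~\ref{atoms} and Lemma~\ref{glue} we may assume that $M$ is dualisable. Let $\overline{M}$ be its image in the Verdier quotient $\DM(X,\Lambda)/\DMgm(X,\Lambda)$. By Proposition~\ref{modp}, every prime acts invertibly on $\overline{M}$. By Proposition~\ref{rational}, some positive integer acts on it by zero. Hence $\overline{M}=0$. As $\DMgm(X,\Lambda)$ is thick, it contains $M$.
\end{proof}

\begin{cor}\label{hyper}
If $\Lambda$ is ind-regular, then $\DMgm(-,\Lambda)$ satisfies étale hyperdescent on qcqs schemes of finite dimension.
\end{cor}
\begin{proof}
Let $U_\bullet\to X$ be an étale hypercover. The equivalence $\DM(X,\Lambda)\simeq\lim_n\DM(U_n,\Lambda)$ identifies $\lim_n\DMgm(U_n,\Lambda)$ with the full subcategory of those $M$ for which $M|_{U_0}$ is geometric. Such an $M$ is constructible by Proposition~\ref{gmcons} and Lemma~\ref{etlocal}, hence geometric by Theorem~\ref{main}.
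\end{proof}

\begin{ex}
Some hypothesis on $\Lambda$ is necessary. Let $\Lambda=\F_2[x]/(x^2-1)$, and let $F$ be the free local system of rank one on $\Spec(\mathbb{R})$ on which complex conjugation acts by $x$. It is shown in \cite[Example 0.4.5]{RT24} that the dualisable motive $\rho_!F$ is not geometric. In this example the proof of Lemma~\ref{sylow} fails only at its last step: $F$ is an extension of the constant sheaf $\F_2$ by itself, but $\F_2$ is not a perfect $\Lambda$-module.
\end{ex}

\end{document}
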